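\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}
\title{The St\"uckrad--Vogel invariant under flat extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)\to(S,\n)$ be a flat local map and let $M$ be a finitely generated $R$-module. The St\"uckrad--Vogel invariant $n(M)$ is the supremum of the ratios $l(M/IM)/e(I,M)$. Klein, Ma, Quy, Smirnov and Yao asked for an upper bound on $n(M\otimes_RS)$ in terms of $n(M)$ and $n(S/\m S)$. We show that there is none. In every dimension at least two, there are complete local domains with $n(R)$ arbitrarily close to $1$ and $n(R[[x]])$ arbitrarily large. On the other hand, when $\dim_{R/\m}S/\m S=N$ is finite and $\dim M=d\geq1$, we prove $n(M\otimes_RS)\leq N^d\, n(M)$. For monogenic fibers we find the best constant, which is $(1^d+\cdots+N^d)/N$.
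\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In their solution of the St\"uckrad--Vogel conjecture, Klein, Ma, Quy, Smirnov and Yao raised the following problem \cite[after Corollary 2.9]{KMQSY}:

\begin{question}\label{question}
Let $(R,\m)\to(S,\n)$ be a flat local map of Noetherian local rings and let $M$ be a finitely generated $R$-module. Can $n(M\otimes_RS)$ be bounded in terms of $n(M)$ and $n(S/\m S)$?
\end{question}

Here $n(M)$ is the \emph{St\"uckrad--Vogel invariant} \cite{SV}, which compares colengths with Hilbert--Samuel multiplicities:
$$n(M)=\sup_{\sqrt I=\m}\frac{l(M/IM)}{e(I,M)}.$$
It is at least $1$, with equality exactly when $M$ is Cohen--Macaulay. Recall that $S$ is Cohen--Macaulay if and only if both $R$ and $S/\m S$ are. Question \ref{question} asks for a quantitative form of this basic fact, and the natural guess is the inequality $n(M\otimes_RS)\leq n(M)\,n(S/\m S)$. The following general results are known:
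\begin{enumerate}
\item $n(M)$ is finite if and only if $M$ is quasi-unmixed. This was conjectured in \cite{SV} and proved in \cite[Theorem 2.4]{KMQSY}, after special cases in \cite{AH};
\item $n(M)\leq n(M\otimes_RS)$ for every flat local map \cite[Corollary 2.9]{KMQSY}.
\end{enumerate}
The invariant is hard to compute outside the Cohen--Macaulay case (see the introduction of \cite{MQS}). We know of no earlier answer to Question \ref{question}, even for $S=R[[x]]$.

Our main theorem gives a negative answer already in this case, where the closed fiber is regular.

\begin{theorem}\label{thm:main}
Let $k$ be an infinite field, let $d\geq2$, and let $\varepsilon,C>0$. There is a complete local domain $R$ of dimension $d$ with coefficient field $k$ such that
$$n(R)<1+\varepsilon\qquad\text{and}\qquad n(R[[x]])>C.$$
Moreover, $n(R[x]/(g))>C$ for some monic polynomial $g$ that reduces to a power of $x$ over $k$.
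\end{theorem}

The hypothesis $d\geq2$ is necessary, since domains of dimension at most one are Cohen--Macaulay. If we allow modules, there are examples in every positive dimension with $n(M)=2$, with closed fiber a field, and with $n(M\otimes_RS)$ as large as we please (Corollary \ref{cor:nofunction}). Thus no function of $n(M)$, $n(S/\m S)$ and the Krull dimensions gives a bound.

For finite fibers, what controls the growth of the invariant is the degree of the extension. Set
$$\gamma_d(N)=\frac{1^d+2^d+\cdots+N^d}{N}.$$

\begin{theorem}\label{thm:finite}
Let $(R,\m,k)\to(S,\n)$ be a flat local map with $N=\dim_kS/\m S<\infty$, and let $M$ be a finitely generated $R$-module of dimension $d\geq1$.
\begin{enumerate}
\item We have $n(M\otimes_RS)\leq N^d\cdot n(M)$.
\item If the $k$-algebra $S/\m S$ is generated by one element, then
$$n(M\otimes_RS)\leq\gamma_d(N)\cdot n(M).$$
\item For all $d$ and $N$, the constant in $(2)$ is the best possible. This remains so if we require that $M=R$ and $S/\m S=k[x]/(x^N)$, or that $M=R$ and $S/\m S$ is a separable field extension of $k$.
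\end{enumerate}
\end{theorem}

Since $\gamma_d(N)\geq N^d/(d+1)$, the constant in (1) is optimal up to a factor of $d+1$. We do not know whether (2) holds for all finite fibers, or whether the ring in Theorem \ref{thm:main} can be taken normal when $d\geq3$.

All our examples come from one observation. Let $g$ be a monic polynomial of degree $N$. After a root $x$ of $g$ is adjoined, the condition $h(x)=0$ is linear in the coefficients of $h$. Before it is adjoined, the condition that $g$ and $h$ share $N/2$ roots has no equation of degree at most $N/2$ in these coefficients. So a module supported on this locus is killed only by ideals of large multiplicity in $R$, while a large part of it survives modulo an ideal of small multiplicity in $S$.

Section 2 collects the facts on multiplicities that we use. In Section 3 we make the above observation precise in Proposition \ref{prop:key}. Section 4 contains the two inequalities of Theorem \ref{thm:finite} and the examples showing that the second is sharp. In Section 5 we construct the domains of Theorem \ref{thm:main}.

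\section{Preliminaries on lengths and multiplicities}

All rings are commutative and Noetherian, and all modules are finitely generated. We write $l_R(-)$, or simply $l(-)$, for length, and $\overline I$ for the integral closure of an ideal $I$.

\subsection{Hilbert--Samuel multiplicity}
Fix a local ring $(R,\m)$ and an integer $d\geq1$. Let $T$ be a module-finite $R$-algebra, let $J\subseteq T$ be an ideal of finite colength, and let $M$ be a $T$-module of dimension at most $d$. We put
$$e_R(J,M)=\lim_{u\to\infty}\frac{d!}{u^d}\,l_R(M/J^uM).$$
The unit ideal is allowed, and has multiplicity $0$. When $T=R$ we drop the subscript, and we write $e(I)$ for $e(I,R)$ if $\dim R=d$.

The following facts are standard; see \cite[Chapters 8 and 11]{HS} and \cite[Section 14]{Mat}. The function $e_R(J,-)$ is additive on short exact sequences and vanishes on modules of dimension less than $d$. If $J\subseteq\overline{J'}$, then $e_R(J,M)\geq e_R(J',M)$. If $\underline y=y_1,\dots,y_d$ is a system of parameters of $R$, then $e(\underline y)\leq l(R/(\underline y))$, with equality when $R$ is Cohen--Macaulay. When $R/\m$ is infinite, every $\m$-primary ideal has a reduction generated by a system of parameters. After extending the residue field, it follows that $l(R/I)\leq e(I)$ in any Cohen--Macaulay local ring.

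We also need the Minkowski inequality of Teissier \cite{Tei} and Rees--Sharp \cite{RS}; see \cite[Section 17.7]{HS}.

\begin{theorem}\label{thm:minkowski}
If $I$ and $J$ are primary to the maximal ideal in a local ring of dimension $d\geq1$, then $e(IJ)^{1/d}\leq e(I)^{1/d}+e(J)^{1/d}$.
\end{theorem}

\begin{lemma}\label{lem:product}
With $T$ and $M$ as above, let $J_1,\dots,J_s\subseteq T$ be ideals of finite colength. Then
$$e_R(J_1\cdots J_s,M)\leq s^{d-1}\sum_{i=1}^se_R(J_i,M).$$
\end{lemma}
\begin{proof}
By the associativity formula \cite[Theorem 11.2.4]{HS}, applied at each maximal ideal of $T$, we can write $e_R(J,M)$ as a sum of multiplicities $e(JD)$. Here $D$ runs over finitely many $d$-dimensional local domains, with repetitions, that do not depend on $J$. For each $D$, the assertion follows from Theorem \ref{thm:minkowski} and the convexity of $u\mapsto u^d$.
\end{proof}

\subsection{The St\"uckrad--Vogel invariant}
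In the definition of $n(M)$, multiplicities are taken with $d=\dim M$. One often allows all proper ideals $I$ for which $M/IM$ has finite length. This gives the same supremum, because $I$ may be replaced by $I+\operatorname{Ann}M$. Completion does not change $n(M)$, since it induces a bijection on $\m$-primary ideals that preserves lengths and multiplicities.

If $R\to S$ is a module-finite local map, then lengths of $S$-modules over $R$ and over $S$ differ by a constant factor. Hence
\begin{equation}\label{eq:overR}
n(M\otimes_RS)=\sup_{\sqrt\q=\n}\frac{l_R(M\otimes_RS/\q)}{e_R(\q,M\otimes_RS)}.
\end{equation}

\begin{lemma}\label{lem:reduction}
In parts $(1)$ and $(2)$ of Theorem \ref{thm:finite}, we may assume that $R$ is complete and that $S$ is free of rank $N$ over $R$. In part $(2)$, we may also assume that $S=R[x]/(g)$ with $g$ monic of degree $N$.
\end{lemma}
\begin{proof}
Completing $R$ and $S$ preserves flatness, the Artinian closed fiber, and the invariants. Then $S$ is module-finite over $R$ by \cite[Theorem 8.4]{Mat}, so it is free of rank $N$. If $\xi\in S$ lifts a generator of the fiber, then $1,\xi,\dots,\xi^{N-1}$ is a basis of $S$ by Nakayama's lemma.
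\end{proof}

\section{Polynomials with a common factor}

The aim of this section is Proposition \ref{prop:key}, which is used in both of our constructions. Fix a field $k$ and integers $d,N\geq1$. Let $Q$ be the polynomial ring over $k$ on the coefficients of the generic polynomials
$$g=x^N+\sum_{l=0}^{N-1}g_lx^l,\qquad h_i=\sum_{l=0}^{N-1}h_{i,l}x^l\quad(1\leq i\leq d).$$
Let $\widehat Q$ be its completion at the origin, and let $\h\subseteq Q$ be the ideal generated by all the $h_{i,l}$. We specify a $k$-algebra map out of $Q$ by giving the images of $g$ and of the $h_i$.

Put $P=k[[z_1,\dots,z_d]]$ and $\z=(z_1,\dots,z_d)$, and define a surjection
$$\pi:\widehat Q\to P,\qquad g\mapsto x^N,\quad h_i\mapsto z_i.$$
For $1\leq j\leq N$, let $A_j=k[w_1,\dots,w_s]$ be the polynomial ring on the coefficients of
\begin{itemize}
\item a generic monic polynomial $a$ of degree $j-1$;
\item a generic monic polynomial $c$ of degree $N-j+1$;
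\item generic polynomials $b_1,\dots,b_d$ of degree at most $j-2$.
\end{itemize}
For $j=1$ this means $a=1$ and $b_i=0$. Define
$$\psi_j:Q\to A_j,\qquad g\mapsto ac,\quad h_i\mapsto b_ic.$$
This map sends each variable into $(w_1,\dots,w_s)$, so it extends to the completions.

The kernel of $\psi_j$ defines the locus where $g,h_1,\dots,h_d$ have a common factor of degree at least $N-j+1$. For fixed separable $g$, this locus is a union of coordinate subspaces. The next proof is the familiar computation of the initial degree of such a union (compare the star configurations of \cite{GHM}).

\begin{lemma}\label{lem:kernel}
We have $\ker\psi_j\subseteq\h^j$.
\end{lemma}
\begin{proof}
The kernel is homogeneous with respect to the degree in the variables $h_{i,l}$. Let $f\in\ker\psi_j$ be homogeneous of degree less than $j$ in these variables. We must show that $f=0$.

Choose distinct $r_1,\dots,r_N\in\overline k$ and specialize $g$ to $\prod_l(x-r_l)$. By the Vandermonde determinant, the values $u_{i,l}=h_i(r_l)$ are linear coordinates on the space of tuples $(h_1,\dots,h_d)$. Thus $f$ specializes to a form $\bar f$ of degree less than $j$ in the $u_{i,l}$.

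Let $U\subseteq\{1,\dots,N\}$ have $j-1$ elements. At a point where $u_{i,l}=0$ for all $i$ and all $l\notin U$, the polynomial $\prod_{l\notin U}(x-r_l)$ divides $g$ and every $h_i$. So $\bar f$ vanishes there. Consequently $\bar f$ contains no monomial that involves only variables $u_{i,l}$ with $l\in U$. But every monomial of degree less than $j$ is of this kind for some $U$, and therefore $\bar f=0$. Separable polynomials are Zariski dense among monic polynomials, so $f=0$.
\end{proof}

The \emph{order} of a nonzero power series is the least total degree of a monomial occurring in it.

\begin{lemma}\label{lem:box}
Let $K$ be a field and let $W=K[w_1,\dots,w_s]/(w_1^{L_1},\dots,w_s^{L_s})$, where all $L_l\geq L\geq1$. If $f\in K[[w_1,\dots,w_s]]$ has order at most $\delta$, then
$$l(W/fW)\leq\frac{\delta}{L}\,l(W).$$
\end{lemma}
\begin{proof}
We may assume $\delta<L$. Let $w^\alpha$ be the smallest monomial of $f$ in the degree lexicographic order, so that $|\alpha|\leq\delta$. Consider the elements $w^\beta f$ with $\beta_l<L_l-\alpha_l$ for all $l$. Their smallest monomials $w^{\alpha+\beta}$ are distinct and nonzero in $W$, so these elements are linearly independent in $W$. Hence
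$$l(fW)\geq\prod_l(L_l-\alpha_l)\geq\Big(1-\sum_l\frac{\alpha_l}{L_l}\Big)l(W)\geq\Big(1-\frac\delta L\Big)l(W).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:key}
Let $W=A_j/(w_1^{L_1},\dots,w_s^{L_s})$ with all $L_l\geq L$, regarded as a $\widehat Q$-module through $\psi_j$. If $f\in\widehat Q$ and $\pi(f)\notin\z^j$, then
$$l(W/fW)\leq\frac{N^2}{L}\,l(W).$$
\end{proposition}
\begin{proof}
Give $x$ weight $1$ and each $z_i$ weight $N$. Weight the remaining variables so that $g$ and the $h_i$ are homogeneous of weight $N$, the polynomials $a$ and $b_i$ are homogeneous of weight $j-1$, and $c$ is homogeneous of weight $N-j+1$. Every variable has positive integral weight, and both $\pi$ and $\psi_j$ preserve weights.

By hypothesis, $f$ has a homogeneous component $f'$ of weight $Nu$, with $u<j$, such that $\pi(f')$ is a nonzero form of degree $u$. As $\pi(\h^j)\subseteq\z^j$, we have $f'\notin\h^j$. Lemma \ref{lem:kernel} gives $\psi_j(f')\neq0$. So $\psi_j(f)$ contains a monomial of weight $Nu$, and its order is at most $Nu\leq N^2$. Now apply Lemma \ref{lem:box}.
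\end{proof}

\section{The main result for finite fibers}

We first prove the two inequalities of Theorem \ref{thm:finite}. In each case we filter $S/\q$ by cyclic $R$-modules, and we bound the multiplicities of their annihilators after a base change that splits $S$. We then use Section 3 to show that the second inequality is sharp.

\subsection{An inequality for arbitrary finite fibers}

\begin{theorem}\label{thm:general}
Let $(R,\m)\to(S,\n)$ be a local map such that $R$ is complete and $S$ is free of rank $N$ over $R$. If $M$ is an $R$-module of dimension $d\geq1$, then $n(M\otimes_RS)\leq N^d\,n(M)$.
\end{theorem}
\begin{proof}
Let $\q$ be $\n$-primary and let $I=\Fitt_0^R(S/\q)$ be the zeroth Fitting ideal. It is $\m$-primary. The $R$-module $S/\q$ is generated by $N$ elements and is killed by $I$, so
$$l_R(M\otimes_RS/\q)\leq N\,l(M/IM)\leq N\,n(M)\,e(I,M).$$
By \eqref{eq:overR}, it is enough to prove
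\begin{equation}\label{eq:fitting}
e(I,M)\leq N^{d-1}e_R(\q,M\otimes_RS).
\end{equation}
Both sides are additive in $M$, and Fitting ideals commute with base change. We may therefore assume that $M=R$ is a complete local domain of dimension $d$.

Let $K$ be the fraction field of $R$. Choose a finite extension $K'/K$ such that every residue field of $S\otimes_RK'$ equals $K'$. Let $T$ be the integral closure of $R$ in $K'$, which is module-finite because $R$ is complete. Fix a composition series of $S\otimes_RK'$ by ideals. It has $N$ factors, each of dimension one over $K'$, and $S$ acts on the $i$-th factor through an $R$-algebra map $\sigma_i:S\to K'$. This map lands in $T$. Put $\q_i=\sigma_i(\q)T$.

Intersecting the composition series with $S\otimes_RT$ gives a filtration whose factors are torsion-free $T$-modules of rank one. By additivity,
\begin{equation}\label{eq:split}
[K':K]\,e_R(\q,S)=e_R(\q,S\otimes_RT)=\sum_{i=1}^Ne_R(\q_i,T).
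\end{equation}
Now let $V$ be a discrete valuation ring with $T\subseteq V\subseteq K'$, and let $v$ be its valuation. Intersecting the composition series with $S\otimes_RV$ gives a filtration whose factors are free of rank one over $V$. Hence
$$v(I)=l_V(S/\q\otimes_RV)\leq\sum_{i=1}^Nv(\q_i).$$
The valuative criterion \cite[Section 6.8]{HS} shows that $\q_1\cdots\q_N\subseteq\overline{IT}$. By Lemma \ref{lem:product},
$$[K':K]\,e(I,R)=e_R(IT,T)\leq N^{d-1}\sum_{i=1}^Ne_R(\q_i,T).$$
Together with \eqref{eq:split}, this proves \eqref{eq:fitting}.
\end{proof}

\subsection{An inequality for monogenic fibers}
Here we replace the Fitting ideal by the ideals of leading coefficients that occur in the proof of Hilbert's basis theorem.

\begin{theorem}\label{thm:monogenic}
Let $(R,\m)$ be local, let $g\in R[x]$ be monic of degree $N$, and suppose that $S=R[x]/(g)$ is local. If $M$ is an $R$-module of dimension $d\geq1$, then $n(M\otimes_RS)\leq\gamma_d(N)\,n(M)$.
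\end{theorem}
\begin{proof}
Let $\q\subseteq S$ be primary to the maximal ideal, and let $J\subseteq R[x]$ be its preimage. For $1\leq j\leq N$, let $I_j\subseteq R$ consist of the coefficients of $x^{N-j}$ in the polynomials of $J$ of degree at most $N-j$. Filter $S/\q$ by the $R$-spans of $1,x,\dots,x^{i-1}$ for $0\leq i\leq N$. The factors are the modules $R/I_j$. So each $I_j$ is $\m$-primary or the unit ideal, and
\begin{equation}\label{eq:leading}
l_R(M\otimes_RS/\q)\leq\sum_{j=1}^Nl(M/I_jM)\leq n(M)\sum_{j=1}^Ne(I_j,M).
\end{equation}

Let $T$ be the splitting algebra of $g$, that is, the universal $R$-algebra with a factorization $g=(x-r_1)\cdots(x-r_N)$. It is obtained by adjoining the roots one at a time, in any order. Thus $T$ is free of rank $N!$ over $R$, and for each $i$ the map $S\to T$ sending $x$ to $r_i$ makes $T$ free of rank $(N-1)!$ over $S$. Let $\q_i\subseteq T$ be the extension of $\q$ along this map. Then
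\begin{equation}\label{eq:conjugates}
e_R(\q_i,M\otimes_RT)=(N-1)!\,e_R(\q,M\otimes_RS).
\end{equation}

We claim that $\q_1\cdots\q_j\subseteq I_jT$. Take $y_1,\dots,y_j\in J$, and for $0\leq s\leq j$ set
$$\beta_s=y_1(r_1)\cdots y_s(r_s),\qquad p_s=\prod_{i>s}(x-r_i).$$
We show by induction that $\beta_sp_s\in JT[x]$. For $s=0$ this says $g\in JT[x]$. For $s\geq1$, write $y_s=y_s(r_s)+(x-r_s)u$ with $u\in T[x]$. Then
$$\beta_sp_s=\beta_{s-1}p_s\,y_s-u\,\beta_{s-1}p_{s-1}\in JT[x].$$
Now expand $\beta_jp_j$ in an $R$-basis of $T$. Its coordinates are polynomials in $J$ of degree at most $N-j$. Comparing coefficients of $x^{N-j}$ gives $\beta_j\in I_jT$. The elements $\beta_j$ generate $\q_1\cdots\q_j$, so the claim follows.

By the claim, Lemma \ref{lem:product} and \eqref{eq:conjugates},
$$N!\,e(I_j,M)=e_R(I_jT,M\otimes_RT)\leq j^{d}\,(N-1)!\,e_R(\q,M\otimes_RS).$$
Substituting into \eqref{eq:leading} and using \eqref{eq:overR} completes the proof.
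\end{proof}

\subsection{Sharpness of the constant}
The following rings are built using Nagata's idealization \cite{Nag}.

\begin{proposition}\label{prop:sharp}
Let $d,N\geq1$, let $t>0$ be rational, and let $\delta>0$. For every field $k$ there is a complete local ring $R$ of dimension $d$ with coefficient field $k$, and a local ring $S=R[x]/(g)$ with $g$ monic and closed fiber $k[x]/(x^N)$, such that
$$n(R)\leq1+t+\delta\qquad\text{and}\qquad n(S)\geq t\,\gamma_d(N).$$
If $k$ is a rational function field in $N$ variables over a field, then there is also such a pair whose closed fiber is a separable field extension of $k$ of degree $N$.
\end{proposition}
\begin{proof}
We keep the notation of Section 3 and measure all lengths by dimensions over $k$. Choose $L$ with $tN^{d+2}/L\leq\delta/2$. For $1\leq j\leq N$, let $W_j$ be the quotient of $A_j$ by the $L$-th powers of its variables. Choose a power $\mathfrak b$ of the maximal ideal of $\widehat Q$ that kills all the $W_j$, and put
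$$R_0=\widehat Q/(\mathfrak b\cap\ker\pi).$$
The kernel of $R_0\to P$ has finite length, say $\lambda$. Choose an integer $\rho\geq1$ such that $\lambda/\rho\leq\delta/2$ and such that all the numbers
$$\mu_j=\frac{\rho\,t\,(j^d-(j-1)^d)}{l(W_j)}$$
are integers. Define
$$R=R_0\ltimes\Big(P^{\rho-1}\oplus\bigoplus_{j=1}^NW_j^{\mu_j}\Big).$$
This is a complete local ring whose reduced ring is $P$. It has a filtration by ideals whose factors are $\rho$ copies of $P$, $\mu_j$ copies of each $W_j$, and one module of length $\lambda$.

We first bound $n(R)$. Let $I\subseteq R$ be primary to the maximal ideal, let $I'$ be its image in $P$, and let $o\geq1$ be the largest integer with $I'\subseteq\z^o$. Then
\begin{equation}\label{eq:eI}
e(I)=\rho\,e(I')\geq\rho\,o^d,
\end{equation}
and the filtration gives
$$l(R/I)\leq\rho\,l(P/I')+\lambda+\sum_{j=1}^N\mu_j\,l(W_j/IW_j).$$
The first term is at most $e(I)$, because $P$ is Cohen--Macaulay. The terms of the sum with $j\leq o$ contribute at most $\sum_{j\leq o}\mu_jl(W_j)\leq\rho\,t\,o^d$. If $j>o$, then some element of $I$ acts on $W_j$ as an element $f\in\widehat Q$ with $\pi(f)\notin\z^j$. By Proposition \ref{prop:key}, these terms contribute at most
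$$\frac{N^2}{L}\sum_{j=1}^N\mu_jl(W_j)=\frac{\rho\,t\,N^{d+2}}{L}\leq\frac{\rho\delta}{2}.$$
Dividing by $e(I)$ and using \eqref{eq:eI}, we obtain $n(R)\leq1+t+\delta$.

Next let $S=R[x]/(g)$ and $\q=(h_1,\dots,h_d)S$, where $g$ and the $h_i$ are the images of the generic polynomials. The closed fiber is $k[x]/(x^N)$. In $P\otimes_RS=P[x]/(x^N)$, the ideal $\q$ becomes $(z_1,\dots,z_d)$. So $\q$ is a parameter ideal and $e_R(\q,S)=\rho N$.

As an $R_0$-module, $S/\q$ has the direct summand $\bigoplus_j\big(W_j[x]/(g,h_1,\dots,h_d)\big)^{\mu_j}$. Over $W_j$, the polynomials $g$ and $h_i$ are multiples of $c$. Hence $W_j[x]/(g,h_1,\dots,h_d)$ maps onto $W_j[x]/(c)$, which has length $(N-j+1)\,l(W_j)$. It follows that
$$n(S)\geq\frac{l_R(S/\q)}{\rho N}\geq\frac tN\sum_{j=1}^N(N-j+1)\big(j^d-(j-1)^d\big)=t\,\gamma_d(N).$$

For the last assertion, write $k=k_0(g_0,\dots,g_{N-1})$. Carry out Section 3 over $k_0$, and then invert the nonzero elements of $k_0[g_0,\dots,g_{N-1}]$. The ring $Q$ becomes $k[h_{i,l}]$. The coefficients of $a$ and $c$ generate a domain that is finite over $k_0[g_0,\dots,g_{N-1}]$. So $A_j$ becomes the polynomial ring on the coefficients of the $b_i$ over a finite field extension $k_j$ of $k$.

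Now take $\widehat Q=k[[h_{i,l}]]$, let $\pi:\widehat Q\to k[[z_1,\dots,z_d]]$ be the $k$-algebra map with $h_i\mapsto z_i$, and let $W_j$ be the quotient of the new $A_j$ by the $L$-th powers of its variables. Lemma \ref{lem:kernel} survives the localization. If $\pi(f)\notin\z^j$, then $f$ has a nonzero homogeneous component of degree less than $j$, and hence so does $\psi_j(f)$. By Lemma \ref{lem:box} over $k_j$, the conclusion of Proposition \ref{prop:key} still holds.

The construction and both estimates now go through as above, with $P\otimes_RS=P[x]/(g)$. This time $g\in k[x]$ is the generic monic polynomial, which is irreducible and separable. So $S$ is local and its closed fiber is the separable extension $k[x]/(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Parts (1) and (2) follow from Lemma \ref{lem:reduction} and Theorems \ref{thm:general} and \ref{thm:monogenic}. For part (3), take $\delta=1$ in Proposition \ref{prop:sharp}. Then
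$$\frac{n(S)}{n(R)}\geq\frac{t}{t+2}\,\gamma_d(N),$$
and we let $t$ tend to infinity.\qed

\medskip

The same examples exclude every conceivable bound in Question \ref{question}, with no assumption of monotonicity or continuity.

\begin{corollary}\label{cor:nofunction}
For every $d\geq1$ and $C>0$, there is a flat local map $R\to S$ of $d$-dimensional rings whose closed fiber is a field, and a $d$-dimensional $R$-module $M$, such that $n(M)=2$ and $n(M\otimes_RS)>C$.
\end{corollary}
\begin{proof}
Apply the last assertion of Proposition \ref{prop:sharp} with $t=\delta=1/5$ and with $N$ so large that $t\gamma_d(N)>C$. Then $n(R)<3/2$. By \eqref{eq:eI}, every multiplicity $e(I)$ is a multiple of $\rho$. Let $E$ be the largest colength of an ideal of multiplicity exactly $\rho$. Lifts of $z_1,\dots,z_d$ generate a parameter ideal of this multiplicity, so $\rho\leq E<3\rho/2$.

Put $M=R\oplus k^{2\rho-E}$. Then $e(I,M)=e(I)$ and $l(M/IM)=l(R/I)+2\rho-E$. Among ideals with $e(I)=\rho$, the largest ratio $l(M/IM)/e(I,M)$ is $2$. If $e(I)\geq2\rho$, the ratio is less than $3/2+1/2$. Hence $n(M)=2$. Finally, $M\otimes_RS$ is the direct sum of $S$ and a module of finite length, so $n(M\otimes_RS)\geq n(S)>C$.
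\end{proof}

\section{The main result for domains}

In this section we prove Theorem \ref{thm:main}. The ring $R$ will be a subring of finite colength in a Cohen--Macaulay domain $X$. All local rings below have coefficient field $k$, so lengths are dimensions over $k$.

\subsection{The construction}
Fix $d\geq2$, a prime number $\rho$, and an integer $m\geq2$. We use Section 3 with
$$N=2m-2\qquad\text{and}\qquad j=m,$$
so that $c$ has degree $N/2$. Write $A_m=k[w_1,\dots,w_s]$. Choose distinct primes $L_1,\dots,L_s$, different from $\rho$, that are all at least $L=N^2m^d$. Put
\begin{align*}
W&=A_m/(w_1^{L_1},\dots,w_s^{L_s}),\\
X_0&=P[w_1,\dots,w_s]/\big(w_l^{L_l}-z_1^{mL_l+1}:1\leq l\leq s\big),\\
X&=X_0[v]/\big(v^\rho-z_1^{m\rho+1}\big).
\end{align*}
The ring $X$ is complete and local. It is free over $P$ on the monomials $w^\alpha v^i$ with $\alpha_l<L_l$ and $i<\rho$, so it is Cohen--Macaulay.

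Let $D=\rho L_1\cdots L_s$, and map $X$ to $k[[z_1^{1/D},z_2,\dots,z_d]]$ by $w_l\mapsto z_1^{m+1/L_l}$ and $v\mapsto z_1^{m+1/\rho}$. By the Chinese remainder theorem, the basis monomials go to powers of $z_1$ whose exponents are pairwise incongruent modulo $\mathbb Z$. The map is therefore injective, and $X$ is a domain. We also have
\begin{equation}\label{eq:X}
X_0/\z X_0=X/(\z,v)X=W,\qquad e(\z X)=\rho\,l(W),\qquad w_1,\dots,w_s,v\in\overline{\z^mX}.
\end{equation}

Define
$$\varphi:Q\to X_0,\qquad g\mapsto ac,\quad h_i\mapsto b_ic+z_i.$$
For every $f\in Q$,
\begin{equation}\label{eq:congruences}
\varphi(f)\equiv\psi_m(f)\pmod{\z X_0},\qquad \varphi(f)\equiv\pi(f)\pmod{(w_1,\dots,w_s)X_0}.
\end{equation}
Finally, set
$$\mathfrak a=\z^mX+v^2X,\qquad R=\varphi(Q)+\mathfrak a\subseteq X.$$
The subring $R$ contains $k[[z_1^m,\dots,z_d^m]]$, over which $X$ is module-finite. Hence $R$ is a complete local domain of dimension $d$. The $R$-module $H=X/R$ has finite length, being a quotient of $X/\mathfrak a$.

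\subsection{An upper bound for $n(R)$}

\begin{proposition}\label{prop:upper}
We have $n(R)\leq1+2d/\rho$.
\end{proposition}
\begin{proof}
Since $k$ is infinite, it suffices to consider ideals generated by a system of parameters $\underline y=y_1,\dots,y_d$. Indeed, passing to a minimal reduction preserves the multiplicity and does not decrease the colength. As $X$ is Cohen--Macaulay and $H$ has finite length, $l(X/(\underline y)X)=e(\underline y)$. The Koszul homology sequence of $0\to R\to X\to H\to0$ gives
$$l(R/(\underline y))-e(\underline y)\leq l(H_1(\underline y;H)).$$

Fix $i$, and let $\underline y'$ denote the other $d-1$ parameters. There is an exact sequence
$$H_0(\underline y';0:_Hy_i)\to H_1(\underline y;H)\to H_1(\underline y';H/y_iH).$$
The modules $0:_Hy_i$ and $H/y_iH$ have the same length, so $l(H_1(\underline y;H))\leq d\cdot l(H/y_iH)$. Moreover, $X/\mathfrak a$ has a filtration with one factor for each monomial $z^\beta v^u$ with $|\beta|<m$ and $u<2$. There are at most $2m^d$ factors, and each is a quotient of $W$. Since $H$ is a quotient of $X/\mathfrak a$, we conclude that
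\begin{equation}\label{eq:defect}
l(R/(\underline y))-e(\underline y)\leq2d\,m^d\,l(W/y_iW)\qquad\text{for every }i.
\end{equation}

Write $y_i\equiv\varphi(f_i)\pmod{\mathfrak a}$ with $f_i\in Q$. There are two cases.

Suppose first that $\pi(f_i)\in\z^m$ for all $i$. By \eqref{eq:X} and \eqref{eq:congruences}, all the $y_i$ lie in $\overline{\z^mX}$. Therefore $e(\underline y)\geq m^d\rho\,l(W)$, and the right side of \eqref{eq:defect} is at most $(2d/\rho)\,e(\underline y)$.

Suppose next that $\pi(f_i)\notin\z^m$ for some $i$. By \eqref{eq:congruences}, $y_i$ acts on $W$ as $\psi_m(f_i)$. Proposition \ref{prop:key} gives
$$l(W/y_iW)\leq\frac{N^2}{L}\,l(W)=\frac{l(W)}{m^d}.$$
By \eqref{eq:X}, the maximal ideal of $X$ is integral over $\z X$, so $e(\underline y)\geq\rho\,l(W)$. Again the right side of \eqref{eq:defect} is at most $(2d/\rho)\,e(\underline y)$.
\end{proof}

\subsection{A parameter ideal in the extension}
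From now on, $g$ and $h_i$ denote the polynomials $ac$ and $b_ic+z_i$. Their coefficients lie in $\varphi(Q)\subseteq R$. As $g$ reduces to $x^N$ over $k$, the ring $S=R[x]/(g)$ is local.

\begin{proposition}\label{prop:lower}
The ideal $\q=(h_1,\dots,h_d)$ is a parameter ideal of $S$, and
$$\frac{l(S/\q)}{e(\q)}\geq\frac{m+1}{2\rho}.$$
\end{proposition}
\begin{proof}
The local ring $X'=X[x]/(g)$ contains $S$ with finite colength and is free of rank $N\rho\,l(W)$ over $P$. All coefficients of the $b_i$ are among the variables $w_l$. By \eqref{eq:X} and the assumption $m\geq2$,
$$h_i-z_i\in\overline{\z^2X'}.$$
Thus $\q X'$ and $\z X'$ have the same value under every discrete valuation centered at the maximal ideal of $X'$. By the valuative criterion, they have the same integral closure. So $\q$ is a parameter ideal and
$$e(\q)=e(\z X')=N\rho\,l(W).$$

To estimate the colength, put $R_0=\varphi(Q)+\z^mX_0$. Since $v^\rho\in\z^m$, there is a decomposition of $R_0$-modules
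$$R=R_0\oplus v\,\z^mX_0\oplus\bigoplus_{u=2}^{\rho-1}v^uX_0.$$
The coefficients of $g$ and of the $h_i$ lie in $R_0$. Hence $S/\q$ has an $R_0$-direct summand isomorphic to
$$\z^mX_0[x]\big/(g,h_1,\dots,h_d)\,\z^mX_0[x].$$
In $X_0[x]$ we have $(g,h_1,\dots,h_d)\subseteq(c,z_1,\dots,z_d)$. This summand therefore maps onto
$$(\z^mX_0/\z^{m+1}X_0)\otimes_WW[x]/(c).$$
As $X_0$ is free over $P$, the last module is free over $W$ of rank $\binom{m+d-1}{d-1}\cdot N/2$. Because $d\geq2$, we get $l(S/\q)\geq(m+1)(N/2)\,l(W)$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose a prime $\rho>2d/\varepsilon$, and then an integer $m\geq2$ with $m+1>2\rho C$. Let $R$ be the domain constructed above. Propositions \ref{prop:upper} and \ref{prop:lower} give $n(R)<1+\varepsilon$ and $n(R[x]/(g))>C$.

By Weierstrass division, $R[[x]]/(g)=R[x]/(g)=S$. So $g,h_1,\dots,h_d$ is a system of parameters of $R[[x]]$ of colength $l(S/\q)$. Since $g$ is a nonzerodivisor, its multiplicity is $e(\q)$. Therefore
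$$n(R[[x]])\geq\frac{l(S/\q)}{e(\q)}>C.\eqno\qed$$

\end{document}
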